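\documentclass[aps,12pt,pra,preprint,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Bound state solutions of the square root power law potential: all exactly solvable cases in $D$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $D$-dimensional Schr\"odinger equation with the potential $\sum_{i=0}^4a_ir^{-i/2}$ can be solved by confluent hypergeometric functions. Apart from the Mie-type potential there are exactly nine families. In particular the hierarchy of Hermite-function solutions stops at seven terms, which settles a question left open by Ishkhanyan, Krainov and Ishkhanyan. One eigenvalue equation and one formula for the eigenfunctions cover all bound states of the nine families. Several special cases are worked out.
\end{abstract}
\maketitle

\section{Introduction}

The square root power law potential
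\begin{equation}
V(r)=a_0+\frac{a_1}{r^{1/2}}+\frac{a_2}{r}+\frac{a_3}{r^{3/2}}+\frac{a_4}{r^2}
\label{V}
\end{equation}
leads to the biconfluent Heun equation \cite{LB}. Das \cite{Das} treated it in $D$ dimensions, taking the wave function to be an exponential times a power times a polynomial. Such a truncation also constrains the couplings, and it gives isolated levels rather than a spectrum \cite{AF}. Whole spectra are known for the Mie-type case $a_1=a_3=0$, and for special couplings found by Stillinger \cite{St}, Exton \cite{Ex}, Ishkhanyan \cite{Is} and L\'opez-Ortega \cite{LO}.

These special cases belong to a hierarchy in which the solution, at every energy, is a sum of $m$ Hermite functions of non-integer order. Ishkhanyan and Ishkhanyan \cite{II} introduced the hierarchy for the five biconfluent Heun potentials and suggested that it is infinite. For the potential (\ref{V}) the furthest result is that of Ishkhanyan, Krainov and Ishkhanyan \cite{IKI}, whose index is $N=m-1$. They solved the case $m=5$, which has recently been studied further \cite{IZ}. They reported, without listing them, that one-parameter potentials occur for $m=6,7$, and that none occur for $m=8,9$. They left $m\ge10$ open and saw little hope of a general treatment.

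Here the problem is solved for all $m$. We prove that nothing new occurs for $m\ge8$, and we give the five families with $m=6,7$ explicitly, with their solutions. We also prove that no further potential appears if Hermite functions are replaced by arbitrary Whittaker functions, with argument and coefficients rational in $\sqrt r$.

Our notion of solvability is close to the one used by Combot \cite{Co} to classify rational potentials. Trivial monodromy at all energies was studied by Duistermaat and Gr\"unbaum \cite{DG}; see also \cite{GM}. Large $m$ is handled by reducing the series solution modulo a prime between $m/2$ and $m$. This step borrows ideas from the theory of $p$-curvature \cite{Ka} and of lacunary polynomials \cite{Re}, but needs no result from either.

Section II contains the theorem, its proof and the bound state spectrum. Special cases follow in Section III, conclusions in Section IV and references in Section V.

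\section{Bound state spectrum of the potential}

\subsection{The radial equation and the result}

For mass $M$, angular momentum $\ell$, dimension $D\ge2$ and $\hbar=1$, the radial equation is
\begin{equation}
R''+\frac{D-1}{r}R'-\frac{\ell(\ell+D-2)}{r^2}R+2M(E-V)R=0 .
\end{equation}
The $a_i$ are real. We assume there is no fall to the centre, so that
\begin{equation}
m=2\sqrt{(D+2\ell-2)^2+8Ma_4}\ \ge0 .
\end{equation}
As in \cite{Das}, put $x=\sqrt r$, $A=\sqrt{2M(a_0-E)}$ and $B=2Ma_1/A$. The substitution $R=x^{2-D-m/2}y(x)$ gives
\begin{equation}
x^2y''+(1-m)xy'=(w_1x+w_2x^2+w_3x^3+w_4x^4)\,y ,
\label{y}
\end{equation}
where
\begin{equation}
w_1=8Ma_3,\qquad w_2=8Ma_2,\qquad w_3=8Ma_1=4AB,\qquad w_4=4A^2 .
\end{equation}
The energy enters only through $w_4$. A bound state has $A>0$, behaves as $x^m$ at the origin and decays at infinity.

We call Eq.~(\ref{y}) \emph{solvable at the energy} $E\ne a_0$ if its general solution is
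\begin{equation}
y=h(x)\big[\alpha(x)W(z(x))+\beta(x)W'(z(x))\big].
\label{def}
\end{equation}
Here $W$ runs through the solutions of a Whittaker equation, $z,\alpha,\beta$ are rational functions with $z$ non-constant, and $h$ is any analytic function. All these functions, and the Whittaker parameters, may depend on $E$ in any way. The form (\ref{def}) includes the solutions of \cite{St,Ex,Is,LO,IKI}. The Mie-type potential is solvable at every energy, with $z=2Ax^2$.

\medskip\noindent\textbf{Theorem.} \emph{Let $(a_1,a_3)\ne(0,0)$. Equation (\ref{y}) is solvable at infinitely many energies if and only if it belongs to one of the following nine families, where $t\neq0$:}
\begin{equation}
\begin{array}{c|l}
m&\text{couplings}\\ \hline
1&w_1=0\\
2&w_2=w_1^2\\
3&w_3=w_1w_2-\tfrac14w_1^3\\
5&w_1=w_2=0\\
6&(w_1,w_2,w_3)=(5t,9t^2,4t^3)\ \text{or}\ (5t,9t^2,28t^3)\\
7&(w_1,w_2,w_3)=(6t,6t^2,6t^3),\ (6t,\tfrac{13}3t^2,\tfrac43t^3)\ \text{or}\ (6t,-9t^2,-36t^3)
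\end{array}
\label{list}
\end{equation}
\emph{In these cases all bound states are given by Eqs.~(\ref{spec}) and (\ref{wave}) below. In every other case the equation is solvable at no more than $m/4$ energies, and at none unless $m$ is a positive integer.}
\medskip

The rest of this section is the proof.

\subsection{The series at the origin}

Let $m$ be a positive integer and put $y=\sum y_px^p$ with $y_0=1$. Then
\begin{equation}
p(p-m)y_p=w_1y_{p-1}+w_2y_{p-2}+w_3y_{p-3}+w_4y_{p-4}.
\label{yrec}
\end{equation}
This fixes $y_1,\dots,y_{m-1}$. Let $\Delta_m$ be the right side at $p=m$. The solutions are free of logarithms exactly when $\Delta_m=0$. Iterating Eq.~(\ref{yrec}) gives a sum over paths with steps of length at most four,
\begin{equation}
\Delta_m=\sum_{0=s_0<s_1<\dots<s_k=m}\ \frac{\prod_{i=1}^kw_{s_i-s_{i-1}}}{\prod_{i=1}^{k-1}s_i(s_i-m)} .
\label{path}
\end{equation}
The reflection $s\to m-s$ preserves the weight of a path. Also $\Delta_m$ is homogeneous of degree $m$ under the scaling $w_j\to t^jw_j$, so its degree in $w_4$ is at most $m/4$.

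\medskip\noindent\textbf{Lemma 1.} \emph{If $(w_1,w_3)\ne(0,0)$ and Eq.~(\ref{y}) is solvable at $E$, then $m$ is a positive integer and $\Delta_m=0$ at $E$.}

\emph{Proof.} The conclusion says that the monodromy around $x=0$ is a scalar matrix. The function $u=x^{(1-m)/2}y$ obeys $u''=Qu$, where
\[
Q=\frac{m^2-1}{4x^2}+\frac{w_1}x+w_2+w_3x+w_4x^2 .
\]
Absorb the power of $x$ into $h$. Comparing Wronskians shows that $h^2$ is rational. So $(u,u')$ is obtained from $(W,W')$ by $h$ times an invertible rational matrix. Such a map preserves exponential growth, and preserves local monodromy up to a scalar. Hence $z$ has no finite pole. Comparing $e^{\pm z/2}$ with $e^{\pm(Ax^2+Bx)}$ at infinity then gives $z=\pm2(Ax^2+Bx)+z(0)$.

If $z(0)\ne0$, the monodromy at $x=0$ is scalar. If $z(0)=0$ and $B\ne0$, then $z$ has a simple zero at the ordinary point $x=-B/A$. The Whittaker monodromy at $z=0$ is therefore scalar, and so is the monodromy at $x=0$.

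There remains $B=0$, $z=\pm2Ax^2$. Suppose the monodromy is not scalar. Since $z$ is even, there is an isomorphism $u\mapsto\tilde u=\alpha_1u+\beta_1u'$ onto the solutions of $\tilde u''=Q(-x)\tilde u$. Its coefficients are rational multiples of $h(-x)/h(x)$, so they are algebraic and single-valued near $0$. For any basis of unit Wronskian,
\[
\beta_1=u_1\tilde u_2-u_2\tilde u_1 ,
\]
so $\beta_1$ is holomorphic for $x\ne0$.

First take $u_1\sim x^{(1+m)/2}$. It spans an eigenspace of the monodromy, so $\tilde u_1$ has the same exponent and $\beta_1=O(x\log x)$. Thus $\beta_1$ is entire and algebraic, hence a polynomial. Next take $u_1$ decaying along a ray on which $Ax^2>0$. Then $\tilde u_1$ decays too. The decaying and growing solutions of both equations behave as $x^{-1/2\mp w_2/(4A)}e^{\mp Ax^2}$, so $\beta_1=O(1/x)$ on the ray. Therefore $\beta_1=0$. The Wronskians now show that $\alpha_1$ is constant. So $Q(-x)=Q(x)$ and $w_1=w_3=0$, a contradiction. $\square$
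\medskip

Call $(w_1,w_2,w_3)$ \emph{$m$-admissible} if $\Delta_m$ vanishes identically in $w_4$. This also makes sense in any field of characteristic greater than $m$. By Lemma 1 two tasks remain: to solve the admissible cases, and to show that those with $(w_1,w_3)\ne(0,0)$ are exactly (\ref{list}).

\subsection{Eigenvalues and eigenfunctions}

Put $y=e^{-Ax^2-Bx}f$ and $4A\lambda=B^2-w_2+2A(m-2)$. Then
\begin{equation}
xf''+(1-m-2Bx-4Ax^2)f'+(4A\lambda x-d_0)f=0 .
\label{f}
\end{equation}
The coefficients of $f=\sum c_px^p$, with $c_0=1$, satisfy
\begin{gather}
p(p-m)c_p=d_{p-1}c_{p-1}+\varepsilon_{p-1}c_{p-2},\label{crec}\\
d_p=w_1+B(2p+1-m),\qquad \varepsilon_p=w_2-B^2+2A(2p-m)=4A(p-1-\lambda).\nonumber
\end{gather}
Write $c_p^+=c_p$, and let $c_p^-$ be obtained by $(A,B)\to(-A,-B)$. This change leaves $y$ unaltered. It sends $d_p$ to $d_{m-1-p}$ and $\varepsilon_p$ to $\varepsilon_{m-p}$.

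Consider a tridiagonal matrix with diagonal $d_0,\dots,d_{m-1}$ whose opposite off-diagonal entries have products $p(m-p)\varepsilon_p$. By Eq.~(\ref{crec}), its leading minor of order $p<m$ is $c_p\prod_{i=1}^pi(i-m)$, and its determinant is $\pm[(m-1)!]^2\Delta_m$. Its trailing minors are given in the same way by $c_p^-$. When $\Delta_m=0$, the Desnanot--Jacobi identity therefore yields
\begin{equation}
F_m^+F_m^-=\prod_{p=1}^{m-1}\varepsilon_p,\qquad F_m^\pm=(m-1)!\,c_{m-1}^\pm .
\label{prod}
\end{equation}

We now sum the Hermite expansion of \cite{II} in terms of the $c_p^-$. Put $\xi=(2Ax+B)/\sqrt{2A}$, and let $\chi(x)$ be any solution of Hermite's equation of order $\lambda$ in $\xi$. Thus $\chi''=(4Ax+2B)\chi'-4A\lambda\chi$. Differentiating this relation shows that the operator in Eq.~(\ref{f}) maps $\chi^{(k)}$ to
\[
(k+1-m)\chi^{(k+1)}-d_k\chi^{(k)}-k\varepsilon_k\chi^{(k-1)} .
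\]
If $\Delta_m=0$, it follows that
\begin{equation}
f=\sum_{k=0}^{m-1}\frac{c^-_{m-1-k}}{k!}\,\chi^{(k)}(x)
\label{sum}
\end{equation}
solves Eq.~(\ref{f}). Indeed, the coefficient of $\chi^{(k)}$ in its image vanishes by Eq.~(\ref{crec}) for $c^-$ at $p=m-k$.

By Eq.~(\ref{prod}), $c^-_{m-1}\ne0$ unless some $\varepsilon_p$ vanishes, which for the families (\ref{list}) happens at finitely many energies. At all other energies, Eq.~(\ref{sum}) sends the power-like and the exponentially growing $\chi$ to non-zero solutions of the same two types. So it is the general solution, and it has the form (\ref{def}).

The solution that behaves as $(2\xi)^\lambda$ for $x\to+\infty$ is
\begin{equation}
J(x)=\sum_{k=0}^{m-1}\frac{c^-_{m-1-k}}{c^-_{m-1}}\binom{\lambda}{k}(8A)^{k/2}H_{\lambda-k}(\xi).
\end{equation}
A solution normalized in this way is continuous in $A>0$, so at a zero of $c^-_{m-1}$ the formula is read as a limit. The exponents at the origin are $0$ and $m$. The energy eigenvalues are therefore exactly $E=a_0-A^2/(2M)$, where $A$ runs through the positive roots of
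\begin{equation}
J(0)=0 .
\label{spec}
\end{equation}
With a normalization constant $\mathcal N$, the radial eigenfunctions are
\begin{equation}
R(r)=\mathcal N\,r^{1-D/2-m/4}\,e^{-Ar-B\sqrt r}\,J(\sqrt r).
\label{wave}
\end{equation}

\subsection{The cases $m\equiv0,1\pmod4$ and $m\le10$}

Two facts hold in characteristic zero or greater than $m$, because each involves a single path in Eq.~(\ref{path}).
\begin{itemize}
\item[(F1)] If $4\mid m$, no triple is admissible: the term $w_4^{m/4}$ is present.
\item[(F2)] An admissible triple with $w_2=w_3=0$ has $w_1=0$: the term $w_1^m$ is present.
\end{itemize}
In characteristic zero, paths with equally many steps contribute with the same sign. So every monomial of weighted degree $m$ occurs in $\Delta_m$.

Let $m=4k+1$. The coefficient of $w_4^k$ forces $w_1=0$, and hence $w_3\ne0$. If $k\ge1$, the coefficient of $w_4^{k-1}$ forces $w_2=0$. If $k\ge2$, the term $w_3^3w_4^{k-2}$ survives. This gives the rows $m=1,5$ and excludes all other $m\equiv1\pmod4$.

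The rows $m=2,3$ follow from $\Delta_2=w_2-w_1^2$ and $\Delta_3=w_3-w_1w_2+w_1^3/4$. Cutting each path at $m/2$ and reflecting its second part gives
\begin{align*}
\Delta_6&=-9y_3^2+w_2y_2^2+2w_3y_1y_2+w_4(y_1^2+2y_2),\\
\Delta_7&=w_1y_3^2+2w_2y_2y_3+w_3(y_2^2+2y_1y_3)+2w_4(y_3+y_1y_2),\\
\Delta_{10}&=-25y_5^2+w_2y_4^2+2w_3y_3y_4+w_4(y_3^2+2y_2y_4).
\end{align*}
In these three cases $w_1=0$ forces $w_3=0$, by the two highest powers of $w_4$. So we may fix $w_1\neq0$ by scaling.

For $m=6$ take $w_1=5$. The coefficient of $w_4$ gives $w_2=9$, and then $\Delta_6=-(w_3-4)(w_3-28)/9$.

For $m=7$ take $w_1=6$. The coefficient of $w_4$ gives $y_3=y_2$. Calling this value $\tau$, we have $w_2=6-10\tau$, $w_3=6-28\tau$ and $\Delta_7=-4\tau(6\tau-1)(2\tau-3)$. This proves the last two rows of (\ref{list}).

For $m=10$ the coefficient of $w_4^2$ is $(225w_2-49w_1^2)/32400$, so take $w_1=15$ and $w_2=49$. Then $y_2=-3/2$ and
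\begin{gather*}
504y_3=2500-24w_3,\qquad 504y_4=50w_3-19-21w_4,\\
-25\cdot504\,y_5=122215-1182w_3-1155w_4 .
\end{gather*}
Hence
\[
25\cdot504^2\Delta_{10}=80\,(495w_3^2-160224w_3+5503280)\,w_4+C(w_3),
\]
where $C$ is an integer cubic with leading coefficient $-60000$. The quadratic in brackets is primitive. It is irreducible over $\mathbb Q$, since its discriminant is $24^2\cdot25651451$ and the last factor is $3$ modulo $4$. If it shared a root with $C$, Gauss's lemma would give $495\mid60000$, which is false. So $m=10$ is excluded.

For larger $m$ we need to control the case $w_3=0$, also in positive characteristic. The proof uses moment relations of Kramers type.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $n\ge5$, and work in a field of characteristic zero or greater than $n+3$. Let $w_3=0$ and $w_2\ne0$.}

\emph{(i) If the triple is $n$-admissible, then $w_1=0$.}

\emph{(ii) If $w_1=0$ and $n$ is odd, then $\partial\Delta_n/\partial w_1$ and $\partial\Delta_n/\partial w_3$ are linearly independent polynomials in $w_4$.}

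\emph{Proof.} Take $m=n$ in Eq.~(\ref{yrec}). For $j\ge1$ let $\sigma_j(w_4)$ be the coefficient of $x^{n-j}$ in $y^2$, so that $\sigma_n=1$. Marking one step of a path and reflecting what follows it shows that $\sigma_j=\partial\Delta_n/\partial w_j$ for $j\le4$.

Put $\vartheta=x\,d/dx$ and $\Omega=n^2/4+\sum w_ix^i$. By Eq.~(\ref{y}), $Y=x^{-n}y^2$ satisfies $\vartheta^3Y=4\Omega\,\vartheta Y+2(\vartheta\Omega)Y$ in all negative powers of $x$. Hence
\begin{equation}
j(j^2-n^2)\sigma_j=\sum_{i=1}^4(4j+2i)\,w_i\,\sigma_{j+i}.
\end{equation}
At $w_3=w_4=0$ these relations determine $\sigma_3,\dots,\sigma_n$ from $\sigma_1,\sigma_2$. So $\sigma_1(0)$ and $\sigma_2(0)$ are not both zero. In both parts of the lemma $\sigma_4=0$, by admissibility in (i) and by parity in (ii). The first four relations then read
\begin{subequations}
\begin{align}
(1-n^2)\sigma_1&=6w_1\sigma_2+8w_2\sigma_3+12w_4\sigma_5,\label{k1}\\
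2(4-n^2)\sigma_2&=10w_1\sigma_3+16w_4\sigma_6,\label{k2}\\
3(9-n^2)\sigma_3&=16w_2\sigma_5+20w_4\sigma_7,\label{k3}\\
0&=18w_1\sigma_5+20w_2\sigma_6+24w_4\sigma_8 .\label{k4}
\end{align}
\end{subequations}

(i) Suppose $w_1\ne0$. Euler's identity for $\Delta_n$ gives $w_1\sigma_1+2w_2\sigma_2=0$, so $\sigma_2(0)\ne0$. Eliminating $\sigma_1$ and $\sigma_3$ from (\ref{k1}) and (\ref{k2}) gives
\[
\big[(18n^2-42)w_2-30w_1^2\big]\sigma_2=4w_4(15w_1\sigma_5-16w_2\sigma_6).
\]
Setting $w_4=0$ shows that the constant in square brackets vanishes. Thus $15w_1\sigma_5=16w_2\sigma_6$. With (\ref{k4}) this gives $294\,w_1\sigma_5(0)=0$. Since $294=2\cdot3\cdot7^2$, we get $\sigma_5(0)=0$. Then (\ref{k3}) gives $\sigma_3(0)=0$ and (\ref{k2}) gives $\sigma_2(0)=0$, a contradiction.

(ii) Here $\sigma_2=0$, so $\sigma_1(0)\ne0$. By (\ref{k1}) and (\ref{k3}), $\sigma_3(0)\ne0$ and $\sigma_5(0)\ne0$. If $\sigma_3$ were a constant multiple of $\sigma_1$, then by (\ref{k1}) so would $w_4\sigma_5$ be. Setting $w_4=0$ shows that this last multiple is zero. So $\sigma_5=0$, a contradiction. $\square$

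\subsection{Reduction modulo a prime; the case $m\equiv2\pmod4$}

Let a non-zero complex triple be $m$-admissible. Choose a prime $q\ge7$ with $m/2<q<m$, and put
\[
a=m-q,\qquad b=2q-m,\qquad\text{so that}\quad a+b=q .
\]
Extend the $q$-adic valuation to a valuation $v$ on $\mathbb C$. Extend it to polynomials by taking the least valuation of a coefficient; by Gauss's lemma it remains additive on products. We say \emph{integral} for $v\ge0$ and \emph{unit} for $v=0$. A bar, or the sign $\equiv$ between such quantities, denotes reduction modulo those with $v>0$.

Scale the triple so that $w_1,w_2,w_3$ are integral and one of them is a unit. The polynomial $[(m-1)!]^2\Delta_m$ has integer coefficients and contains $\pm w_1^m$. Therefore
\begin{equation}
(\bar w_2,\bar w_3)\ne(0,0).
\label{nz}
\end{equation}

In Eq.~(\ref{path}) only the sites $s=a$ and $s=q$ give a denominator divisible by $q$, and each gives $-aq$. Define four path sums, with denominators attached to interior sites only:
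\begin{itemize}
\item $S$, over paths from $0$ to $a$;
\item $U$, over paths from $a$ to $q$;
\item $Z$, over paths from $0$ to $q$ that avoid $a$;
\item $T$, over paths from $0$ to $m$ that avoid $a$ and $q$.
\end{itemize}
They are polynomials in the $w_j$ with integral coefficients. Comparing denominators gives $S\equiv\Delta_a$ and $U\equiv\Delta_b$, coefficient by coefficient. By reflection,
\begin{equation}
y_a=-\frac S{aq},\qquad y_q=-\frac{Z+Uy_a}{aq},\qquad \Delta_m=Uy_a^2+2Zy_a+T=0 .
\label{split}
\end{equation}
We regard all these as polynomials in $w_4$.

\medskip\noindent\textbf{Lemma 3.} \emph{(I) If $y_a$ is integral, then the reduced triple is $a$-admissible and $q\equiv3\pmod4$.}

\emph{(II) Otherwise $v(U)>0$ and $v(Uy_a+2Z)>0$. In particular the reduced triple is $b$-admissible.}

\emph{Proof.} In case (II), $y_a(Uy_a+2Z)=-T$ gives $v(Uy_a+2Z)>0$. Then $Uy_a$ is integral, so $v(U)>0$.

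In case (I), $S=-aqy_a\equiv0$, which is the first claim. All $y_p$ with $p<q$ are integral, and so is the polynomial $g=q!\,y_q$. Regard the $c_p^\pm$ as Laurent polynomials in $A$, with $B=w_3/(4A)$. They are the coefficients of $e^{\pm(Ax^2+Bx)}y$. So they are integral for $p<q$, and
\[
q!\,c_{q-1}^\pm\equiv0,\qquad q!\,c_q^\pm\equiv g\pm B^q .
\]
The recurrence (\ref{crec}) is periodic modulo $q$. Hence $q!\,c^\pm_{q+i}\equiv(g\pm B^q)c_i^\pm$ for $0\le i<a$. Since $m\equiv a\pmod q$, the case $i=a-1$ gives $F_m^\pm\equiv(g\pm B^q)F_a^\pm$.

Now apply Eq.~(\ref{prod}) for the index $m$, and for the index $a$ over the residue field. By (\ref{nz}) the factors $\bar\varepsilon_p$ with $p<a$ are non-zero and may be cancelled. The remaining $p$ run once through the residues modulo $q$, so
\[
g^2-B^{2q}\equiv\prod_{p=a}^{m-1}\varepsilon_p\equiv(w_2-B^2)^q-(4A)^{q-1}(w_2-B^2).
\]
In terms of $\zeta=4w_4=16A^2$ this is
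\begin{equation}
\bar g^{\,2}=\bar w_2^{\,q}+\zeta^{(q-3)/2}\big(\bar w_3^{\,2}-\bar w_2\zeta\big).
\label{square}
\end{equation}
If $\bar w_2\ne0$, then $\bar g$ has degree $(q-1)/4$, while $\bar g-\bar g(0)$ is a non-zero multiple of $\zeta^{(q-3)/2}$. This is impossible for $q>5$. So $\bar w_2=0$ and $\bar w_3\ne0$. Equation (\ref{square}) then requires $(q-3)/2$ to be even. $\square$
\medskip

Let $m\equiv2\pmod4$ and $m\ge14$. Breusch \cite{Br} proved that for every $X\ge7$ there is a prime $q\equiv1\pmod4$ between $X$ and $2X$. Take $X=m/2$. Case (I) is impossible for this prime. Case (II) is impossible by (F1), because $4\mid b$. So there is no non-zero admissible triple.

\subsection{The case $m\equiv3\pmod4$}

Let $m\equiv3\pmod4$ and $m\ge11$, and suppose a triple with $(w_1,w_3)\ne(0,0)$ is admissible. By (F2) and Lemma 2(i), $w_3\ne0$. We count the values of $B$ at which $f$ truncates. A sum rule will demand more of them than Lemma 3 allows.

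Use $B$ as the variable, with $A=w_3/(4B)$. Then $\varepsilon_j=-P_j(B)/B$, where
\[
P_j(B)=B^3-w_2B-(j-m/2)\,w_3 .
\]
These cubics are pairwise coprime and do not vanish at $B=0$. By Eq.~(\ref{crec}), $\Phi(B)=B^{(m-1)/2}F_m^+$ is a polynomial. By Eq.~(\ref{prod}), $\Phi(B)\Phi(-B)=\pm\prod_{j=1}^{m-1}P_j(B)$. Let $n_j$ be the number of roots of $\Phi$, with multiplicity, that are roots of $P_j$. It is unchanged by scaling. Since $P_j(-B)=-P_{m-j}(B)$, we have $n_j+n_{m-j}=3$.

Expand the coefficient of $x^{m-1}$ in $e^{Ax^2+Bx}y$ at large $B$. This gives $F_m^+=B^{m-1}(1+\phi_1/B+\phi_2/B^2+\phi_3/B^3+\cdots)$, where by Eq.~(\ref{yrec})
\begin{gather*}
\phi_1=-w_1,\qquad 2\phi_2=-w_1\phi_1-(m-1)w_2,\\
3\phi_3=-w_1\phi_2-(m-2)w_2\phi_1-\tfrac14(m-1)(m-2)w_3 .
\end{gather*}
By Newton's identities the roots of $\Phi$ have sum $w_1$, and their cubes have sum $w_1w_2+\frac14(m-1)(m-2)w_3$. Summing $B^3-w_2B$ over the roots gives $\sum_j(j-m/2)n_j=\frac14(m-1)(m-2)$. With $n_{m-j}=3-n_j$ this becomes
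\begin{equation}
\sum_{1\le j<m/2}(m-2j)\,n_j=\frac{m^2-1}{8}.
\label{rule}
\end{equation}

At a common root $B_0$ of $\Phi$ and $P_j$ we have $c_{m-1}=0$, and $\varepsilon_p\ne0$ for $p\ne j$. Running Eq.~(\ref{crec}) downwards from $p=m$ gives
\begin{equation}
c_j=c_{j+1}=\dots=c_{m-1}=0\qquad\text{at }B=B_0 .
\label{trunc}
\end{equation}

\medskip\noindent\textbf{Lemma 4.} \emph{Let $q\ge7$ be a prime with $m/2<q<m$, and let $1\le j\le a$.}

\emph{(i) If $j\ne a/2$, then $n_j\le1$.}

\emph{(ii) If $j\ne a/2$, $a\ge4$ and $b\ge7$, then $n_j=0$.}

\emph{(iii) If $a=4$, then $n_2=0$.}

\emph{Proof.} Scale the triple as before. Case (I) of Lemma 3 would give $4\mid a$, contrary to (F1). So case (II) holds.

Let $B_0$ be a common root of $\Phi$ and $P_j$. It is integral because $P_j$ is monic. We claim that $v(B_0)>0$. If $B_0$ were a unit, then $A$, $w_4$ and $c_0,\dots,c_{j-1}$ would be integral at $B=B_0$. By (\ref{trunc}),
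\[
y=e^{-Ax^2-B_0x}(c_0+\dots+c_{j-1}x^{j-1})+O(x^m).
\]
So at this energy $y_a$ would be integral and $q!\,y_q\equiv-B_0^q$. By Eq.~(\ref{split}), $Z+Uy_a$ would be a unit there. But $2(Z+Uy_a)=(Uy_a+2Z)+Uy_a$, and at this energy both terms have positive valuation by (II). This proves the claim.

(i) For $j\ne a/2$ the number $j-m/2$ is a unit. By (\ref{nz}), zero is at most a simple root of $\bar P_j$. Hence $n_j\le1$, and $n_j=0$ if $\bar w_3\ne0$.

(ii) It suffices to exclude $\bar w_3=0$. In that case $\bar w_2\neq0$. Since $q=a+b>b+3$, Lemma 2(i) with $n=b$ gives $\bar w_1=0$. Let $\omega$ be one of $w_1,w_3$ with least valuation. By Eq.~(\ref{split}),
\[
S^2U=2aqSZ-a^2q^2T .
\]
The polynomials $U$, $SZ$ and $T$ have odd weighted degree, so each of their monomials contains $w_1$ or $w_3$. Divide by $\omega$ and reduce. Here $\bar S\ne0$, because its constant term is a non-zero multiple of $\bar w_2^{\,a/2}$. So $U/\omega\equiv0$, that is,
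\begin{equation}
\overline{(w_1/\omega)}\,\frac{\partial\Delta_b}{\partial w_1}+\overline{(w_3/\omega)}\,\frac{\partial\Delta_b}{\partial w_3}=0\qquad\text{at }(0,\bar w_2,0).
\label{lin}
\end{equation}
This contradicts Lemma 2(ii). Note that Eq.~(\ref{lin}) holds for any $b$ once $\bar w_1=\bar w_3=0$.

(iii) At a common root of $\Phi$ and $P_2$ we have $c_2=\varepsilon_2=0$. So $d_0d_1=(m-1)\varepsilon_1=-4(q+3)A$, and $A$ is integral. Then $w_3=4AB_0$ and $w_2=B_0^2+2qA$ both reduce to zero, contrary to (\ref{nz}). $\square$
\medskip

We now compare Lemma 4 with the sum rule. If $a\ge4$ and $b\ge7$, only $j=a/2$ and $j>a$ contribute to Eq.~(\ref{rule}). Since $n_j\le3$,
\begin{equation}
\frac{m^2-1}8\le3q+\frac34(b-1)^2 .
\label{ineq}
\end{equation}
Nagura \cite{Na} proved that for every $X\ge25$ there is a prime between $X$ and $6X/5$. For $m\ge47$ take $X=(m+3)/2$. Then $a\ge4$. Also $b>3$ and $b\equiv3\pmod4$, so $b\ge7$. The right side of (\ref{ineq}) is less than $0.03m^2+2.58m+10.5$, which is less than the left side. So all $m\ge47$ are excluded.

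For $15\le m\le43$, Lemma 4 with the primes shown bounds the left side of Eq.~(\ref{rule}) as follows:
\[
\begin{array}{c|c|l|c}
m&q&\text{upper bound}&(m^2-1)/8\\ \hline
15&11&3(5+3+1)=27&28\\
19&11,\ 13&13+(5+3)+3=24&45\\
23&13,\ 17&17+(9+7+5+3)+3=44&66\\
27&17&51+27=78&91\\
31&19&57+27=84&120\\
35&23&69+75=144&153\\
39&23&69+27=96&190\\
43&23,\ 29&29+(13+11+9+7+5+3)+3=80&231
\end{array}
\]
The first row uses parts (ii) and (iii). Rows with two primes use (i) for the smaller prime and (ii) for the larger. The other rows are Eq.~(\ref{ineq}). Every row contradicts Eq.~(\ref{rule}).

Finally let $m=11$ and $q=7$, so $a=4$ and $b=3$. The sum rule is $9n_1+7n_2+5n_3+3n_4+n_5=15$. Lemma 4 gives $n_2=0$ and $n_3,n_4\le1$, so $n_1\ge1$. The corresponding root has $v(B_0)>0$. The conditions $c_1=0$ and $P_1(B_0)=0$ give
\[
w_1=10B_0,\qquad w_3=\tfrac29B_0(w_2-B_0^2).
\]
So $\bar w_1=\bar w_3=0$, and $\bar w_2\neq0$. Equation (\ref{lin}) with $b=3$ requires $(\frac29-10)\bar w_2=0$, which is false in characteristic $7$. This completes the proof of the theorem. $\square$

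\section{Discussion of special cases}

\begin{enumerate}

\item \textbf{Purely fractional potential: $V=a_1r^{-1/2}+a_3r^{-3/2}$.}

Here $w_2=0$ and $m=2(D+2\ell-2)$ is even. The list (\ref{list}) leaves only $a_3=0$, $D=3$, $\ell=0$. Then $m=2$, $c_1^-=-B$ and $\lambda=B^2/(4A)$. For $a_1<0$, Eq.~(\ref{spec}) becomes
\begin{equation}
H_\lambda(-\sqrt{2\lambda})+\sqrt{2\lambda}\,H_{\lambda-1}(-\sqrt{2\lambda})=0 ,
\end{equation}
which is Ishkhanyan's equation \cite{Is}. By the theorem, his solution has no analogue of the form (\ref{def}) for $\ell\ge1$ or in any other dimension $D\ge2$.

\item \textbf{The five families with $m=6$ and $m=7$.}

The value $m=6$ needs no inverse square term: it is the $p$ wave in three dimensions, or the $s$ wave in five. The value $m=7$ occurs, for example, for $D=3$, $\ell=0$ and $a_4=45/(32M)$. Each family has infinitely many bound states when the sign of $t$ makes $a_1<0$.

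The Hermite sums reduce to two terms. Let $\psi=e^{-Ax^2-Bx}H_\mu(\xi)$, with $\mu=\lambda-2$ for $m=6$ and $\mu=\lambda-3$ for $m=7$. Put $X=tx$ and $\kappa=A/t^2$. Then $y=\alpha\psi+\beta\psi'/t$ solves Eq.~(\ref{y}), where, in the order of (\ref{list}),
\begin{align*}
6\mathrm a:\quad\beta&=-1-2X+(\kappa-1)X^2,\\
\alpha&=3+(6-2\kappa)X+(5-\kappa)X^2+2\kappa(\kappa-1)X^3;\\
6\mathrm b:\quad\beta&=\kappa-3+2(\kappa-1)X-(\kappa^2-4\kappa+7)X^2,\\
\alpha&=5-3\kappa+2(\kappa^2-6\kappa+11)X+(\kappa^2-16\kappa+35)X^2\\
&\quad-2\kappa(\kappa^2-4\kappa+7)X^3;\\
7\mathrm a:\quad\beta&=1+X+X^2,\\
\alpha&=-2-4X-3X^2-(1+\tfrac43\kappa^2)X^3;\\
7\mathrm b:\quad\beta&=1+X+\tfrac13X^2,\\
\alpha&=-2-\tfrac73X-X^2-(\tfrac2{27}+\tfrac43\kappa^2)X^3;\\
7\mathrm c:\quad\beta&=\kappa^2+9+(\kappa^2-9)X-(5\kappa^2+27)X^2,\\
\alpha&=-2\kappa^2+(11\kappa^2+81)X+(15\kappa^2+81)X^2-(\tfrac43\kappa^4+18\kappa^2+162)X^3.
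\end{align*}
To verify this, scale to $t=1$. We have $\psi''=Q_0\psi$ with $Q_0=w_2-\delta+w_3x+w_4x^2$, where $\delta=2A$ for $m=6$ and $\delta=0$ for $m=7$. Equation (\ref{y}) then follows from the polynomial identities
\begin{gather*}
x(2\alpha'+\beta''-\delta\beta)+(1-m)(\alpha+\beta')=w_1\beta,\\
x(\alpha''+2\beta'Q_0+\beta Q_0'-\delta\alpha)+(1-m)(\alpha'+\beta Q_0)=w_1\alpha .
\end{gather*}
With $\xi_0=B/\sqrt{2A}$, the eigenvalue equation $y(0)=0$ is
\begin{equation}
2\mu\sqrt{2A}\,H_{\mu-1}(\xi_0)=(B+t\rho)\,H_\mu(\xi_0),
\end{equation}
with denominators cleared. For the five families in turn,
\[
\rho=3,\qquad\frac{3\kappa-5}{\kappa-3},\qquad2,\qquad2,\qquad\frac{2\kappa^2}{\kappa^2+9}.
\]
The two-term $y$ can vanish identically only if $\psi'/\psi$ is rational, that is, if $\mu$ is a non-negative integer. A root of that kind must be tested with Eq.~(\ref{spec}).

\item \textbf{Mie-type and Coulomb potentials: $a_1=a_3=0$.}

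In a given dimension, these are the only potentials (\ref{V}) that are solvable at infinitely many energies in two different partial waves. Indeed, the two values of $m^2$ would differ by a multiple of $16$. In (\ref{list}) this leaves the pairs $(1,7)$, $(2,6)$ and $(3,5)$. For each pair, the conditions on the couplings are incompatible with $(w_1,w_3)\ne(0,0)$.

\item \textbf{Polynomial states.}

The states considered in \cite{Das} are $y=x^me^{-Ax^2-Bx}\Pi(x)$, with $\Pi$ a polynomial of degree $n$. The energy condition given there is $\lambda=m+n$, which is necessary for such a state but not sufficient.

If such a state exists, then $x^me^{-Ax^2+Bx}\Pi(-x)$ is a bound state, at the same energy, of the potential with the signs of $a_1$ and $a_3$ reversed. When $a_1\ne0$, one of these two potentials is repulsive at large $r$ and has finitely many levels in each partial wave. So only finitely many levels of a partial wave are of polynomial type. If $a_1<0$, $a_3\le0$ and $a_2\ge0$, the reversed potential has no bound state. The original one then has infinitely many bound states, none of polynomial type.

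\end{enumerate}

\section{Conclusions}

For every dimension and angular momentum, the square root power law potential is solvable by confluent hypergeometric functions at infinitely many energies exactly in the Mie-type case and in the nine families (\ref{list}). For these nine, Eqs.~(\ref{spec}) and (\ref{wave}) give all bound states. The question of \cite{IKI} has a negative answer: apart from Mie-type potentials, the Hermite hierarchy has no member with $N\ge9$.

Solvability has been understood in the sense of Eq.~(\ref{def}), so more general algebraic changes of variable are not covered. The theorem also does not address the other four biconfluent Heun potentials, or sums of powers $r^{-i/3}$ and $r^{-i/4}$. Their series at the origin have path expansions like Eq.~(\ref{path}), and reduction modulo a prime may be useful there too.

\end{document}
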